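\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Liou}{\mathsf{Liou}}
\newcommand{\Wein}{\mathsf{Wein}}
\newcommand{\MB}{\mathsf{MB}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
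\newcommand{\LL}{\mathcal{L}\mathrm{iou}^{\diamond}}
\newcommand{\WW}{\mathcal{W}\mathrm{ein}^{\diamond}}
\newcommand{\eq}{\mathfrak{eq}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\diamond}
\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title{The $\infty$-category of stabilized Weinstein sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lazarev, Sylvan and Tanaka proved that the $\infty$-category of stabilized Liouville sectors arises by localizing an ordinary category of sectors and strict embeddings. We prove that the theorem survives when the input is cut down to Weinstein geometry. Keep only the sectors whose given Liouville form is Weinstein, and invert only the inclusions that are trivial through Weinstein forms. After stabilization, the result is a \emph{full} subcategory of their $\infty$-category. Hence invariants defined only for Weinstein sectors carry coherent actions of the entire spaces of Liouville embeddings.

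The proof also makes localization effective, for Liouville and Weinstein sectors alike: $m+2$ stabilizations suffice in homotopical degrees at most $m$.

Finally, we show that stabilization is indispensable. The unstabilized localization already has the wrong homotopy category in every positive dimension, and no fixed number of stabilizations yields coherence in all degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

How much geometry must an invariant of sectors see before it is forced to work in families? Lazarev, Sylvan and Tanaka~\cite{LST} showed that, stably, it need only see strict embeddings. However, their proof passes through movies of arbitrary deformations of Liouville forms. These are usually not Weinstein, and their dimensions are unbounded. So the invariant must be defined on all Liouville sectors of all dimensions. This paper weakens both requirements.

We begin with terminology from~\cite{LST}. A \emph{sectorial embedding} is a proper, codimension zero embedding $f:X\to Y$ of Liouville sectors with $f^*\lambda_Y=\lambda_X+dh$, where $h$ has compact support. It is \emph{strict} if $f^*\lambda_Y=\lambda_X$. It is a \emph{sectorial equivalence} if it has an inverse up to isotopy through sectorial embeddings. Let $\Liou$ be the ordinary category of sectors and strict embeddings, and let $\eq$ be the class of strict sectorial equivalences. Write $\sigma M=M\times T^*[0,1]$. A superscript $\dd$ denotes the colimit along $\sigma$.

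\begin{theorem}[{\cite[Theorems B and C]{LST}}]\label{thm.LST}
The localization $\LL:=\Liou^\dd[(\eq^\dd)^{-1}]$ is the $\infty$-category of stabilized Liouville sectors. Its mapping spaces are the stabilized spaces of all sectorial embeddings, strict or not.
\end{theorem}

\subsection{Stabilized Weinstein sectors via localization}

We use Cieliebak's form of the Weinstein condition~\cite{Cieliebak}, as adopted in~\cite[Section 2]{AGEN}.

\begin{defn}\label{def.wein}
Let $M$ be a sector with Liouville field $Z$. A \emph{potential} is a function $\phi$ such that $d\phi=\gamma(Z,-)$ for some smooth field $\gamma$ of bilinear forms with $\gamma(y,y)>0$ for $y\neq0$. We call $M$ \emph{Weinstein} if it has a potential. We call it \emph{Morse--Bott} if, in addition, the zeros of $Z$ form finitely many disjoint compact submanifolds with corners, along which $Z$ is normally hyperbolic.

These conditions define full subcategories $\MB\subset\Wein\subset\Liou$. The letter $\sP$ always denotes one of these three categories.
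\end{defn}

\begin{warning}
These are conditions on the given Liouville form. A form that is merely homotopic to a Weinstein form need not define an object of $\Wein$.
\end{warning}

\begin{defn}\label{def.trivial}
A \emph{strict isotopy equivalence} is a strict embedding which has a strict inverse up to isotopy through strict embeddings. A morphism $j:M_0\to(M,\lambda_1)$ of $\sP$ is \emph{$\sP$-trivial} if there is a deformation $\{\lambda_u\}_{u\in[0,1]}$ in $\sP$ (Definition~\ref{def.deformation}) such that $j$ is strict for every $\lambda_u$ and is a strict isotopy equivalence for $\lambda_0$.

A class $\fw$ of morphisms of $\sP$ is \emph{admissible} if it is preserved by $\sigma$, contains the $\sP$-trivial morphisms, and is contained in $\eq$.
\end{defn}

The $\sP$-trivial morphisms form the smallest admissible class, and $\eq\cap\sP$ is the largest (Remark~\ref{rem.admissible}).

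\begin{maintheorem}\label{thm.A}
Let $\sP$ be $\MB$, $\Wein$ or $\Liou$, and let $\fw$ be admissible. Then the natural functor
\[
\sP^\dd[(\fw^\dd)^{-1}]\longrightarrow\LL
\]
is fully faithful. In particular, the full subcategory $\WW\subset\LL$ spanned by the Weinstein sectors is the localization of $\Wein^\dd$ at the $\Wein$-trivial morphisms.
\end{maintheorem}

The universal property of localization turns this into a coherence result.

\begin{cor}\label{cor.invariants}
Let $\mathcal D$ be an $\infty$-category. A functor $\mathbb W:\Wein^\dd\to\mathcal D$ that inverts the $\Wein$-trivial morphisms extends, uniquely up to contractible choice, to $\WW$. So $\mathbb W$ inverts all sectorial equivalences, and the whole space of stable sectorial embeddings from $X$ to $Y$ maps to $\hom_{\mathcal D}(\mathbb W X,\mathbb W Y)$, coherently with composition.
\end{cor}

\begin{remark}
Section 1.8 of~\cite{LST} leaves open whether $\WW$ is a localization, and whether invariants of Weinstein sectors alone are coherently functorial. The motivating example there is the microlocal category of Nadler and Shende~\cite{NS}. Citing work in progress, the authors predict that a Weinstein localization should recover \emph{certain components} of the Liouville embedding spaces. For the localizations considered here, Theorem~\ref{thm.A} proves this and shows that every component occurs. Localizations of Weinstein sectors are also the setting of~\cite{LST2}.
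\end{remark}

\subsection{Counting stabilizations}

Let $\sP_n\subset\sP$ consist of the sectors of dimension $2n$, where $n\geq1$, and put $\cP_n=\sP_n[\fw^{-1}]$. Let $\Emb(X,Y)$ be the unstabilized space of sectorial embeddings (Definition~\ref{def.family}). The functor $\Emb(X,-)$ inverts $\fw$. By the Yoneda lemma, the point $\id_X$ therefore determines a natural map
\[
\theta:\hom_{\cP_n}(X,Y)\longrightarrow\Emb(X,Y).
\]

\begin{maintheorem}\label{thm.B}
Let $\sP$ and $\fw$ be as in Theorem~\ref{thm.A}. Fix $X\in\sP_n$ and $m\geq0$, and put $k=m+2$. Then the map induced by $\sigma^k$ on $m$-truncated mapping spaces factors, naturally in $Y$, as
\[
\tau_{\leq m}\hom_{\cP_n}(X,Y)\xrightarrow{\ \theta\ }\tau_{\leq m}\Emb(X,Y)\xrightarrow{\ \psi\ }\tau_{\leq m}\hom_{\cP_{n+k}}(\sigma^kX,\sigma^kY).
\]
\end{maintheorem}

The bound does not depend on $n$, $X$ or $Y$. For example, if two strict embeddings of Weinstein sectors are isotopic through arbitrary sectorial embeddings, then their second stabilizations are homotopic in the Weinstein localization.

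\begin{remark}
Iterating Theorem~\ref{thm.B} exhibits each truncation of a stable mapping space as a colimit of truncated embedding spaces, along the maps $\theta\psi$. This description does not use the semisimplicial model of~\cite{LST}.
\end{remark}

\subsection{Stabilization cannot be removed}

One would most like Theorems~\ref{thm.LST} and~\ref{thm.A} to hold without stabilizing, or at least in a range of degrees for objects that are already highly stabilized. This is false, even for the stabilizations of a point.

\begin{maintheorem}\label{thm.C}
Let $\sP$ and $\fw$ be as in Theorem~\ref{thm.A}, and let $X=T^*[0,1]^n$.
\begin{enumerate}[(1)]
\item For every $n\geq1$, the map $\theta:\pi_0\hom_{\cP_n}(X,X)\to\pi_0\Emb(X,X)$ is not injective.
\item For every $n\geq3$ and $\sP\neq\Liou$, the functor $\cP_n\to\Liou_n[\eq^{-1}]$ is not surjective on $\pi_0\hom(X,X)$.
\item For every $n\geq1$ and $k\geq0$, there is a functor $\mathbb V$ from $\Liou_{n+k}$ to an $\infty$-category which inverts $\eq$, and for which $\mathbb V\circ\sigma^k|_{\sP_n}$ does not extend to the simplicial category with mapping spaces $\Emb(-,-)$.
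\end{enumerate}
\end{maintheorem}

\subsection{The geometric input}

Theorems~\ref{thm.A} and~\ref{thm.B} rest on one construction, a mapping cylinder. Given $f:X\to Y$, deform the form of $Y$ along an interval $I$ so that $f$ becomes strict over the middle of $I$. This is a movie in the sense of Eliashberg~\cite[Section 3.3]{Eliashberg} and~\cite[Section 2]{LST}, and its dynamics is uncontrolled. We then add a drift along $I$. The drift vanishes only on the two ends, where we see $Y$, and on one copy of $X$ in the middle. It leaves no recurrence anywhere else, so the cylinder is Weinstein if $X$ and $Y$ are. The construction is given by a formula, so it is functorial in $Y$ and works in families. The Yoneda lemma does the rest.

Several ingredients are borrowed. The drift is the familiar modification of $p\,dq$ by the lift of a gradient field~\cite[Example 11.12]{CE}. Our use of it was suggested by Eliashberg's Weinstein pairs~\cite{Eliashberg}, in which the potentials on a domain and on its stop need not be related. Encoding simplices by diagrams of collared movies is the method of~\cite{LST}. Part (3) of Theorem~\ref{thm.C} adapts a known use of Bott's vanishing theorem; see Arakawa~\cite[Theorem A.11]{Arakawa} for smooth disks. Parts (1) and (2) use a different obstruction, coming from the Liouville flow.

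\subsection{Remaining questions}

We do not know whether $m+2$ is optimal in Theorem~\ref{thm.B}. Theorem~\ref{thm.C}(1) shows only that it cannot be replaced by $0$. Our cylinders use smooth cutoff functions, so we do not treat sectors with subanalytic or arboreal skeleta. We do not verify the hypothesis of Corollary~\ref{cor.invariants} for any particular invariant. Finally, we neither use nor prove that Liouville homotopic Weinstein forms are Weinstein homotopic.

\section{Some Weinstein geometry}

\subsection{Conventions}\label{sec.conventions}

Sectors are those of~\cite[Section 2.1]{LST}, so they may have corners. We use the following structure, from Sections 2.1 and 2.4 there.
\begin{enumerate}[(i)]
\item The Liouville field $Z$ is complete and tangent to all boundary strata. There is a proper function $r\geq1$ with $Zr=r$ outside a compact set.
\item Near a corner of codimension $i$ there is a collar, locally of the form $F\times T^*[0,1)^i$, with $\lambda=\lambda_F+\sum\tau_j\,dt_j$. The collars are invariant under $Z$, and the pairs $(t_j,\tau_j)$ are well defined up to order. (We have rescaled the collars to have width $1$.)
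\end{enumerate}
A symmetric expression in the pairs $(t_j,\tau_j)$, from which a pair drops out when $t_j\geq 3/4$, thus defines a smooth function on $M$. Put $M^-=\{\text{all }t_j\geq1/2\}$. Shrinking each collar coordinate gives an isotopy of strict embeddings from $\id_M$ to a strict isomorphism $M\cong M^-$.

Conversely, an exact symplectic manifold with collars as in (ii) is a sector if $Z$ is complete and $ZR>0$ outside a compact set, for some proper $R\geq0$. Indeed, one obtains $r$ by flowing out from a high level set of $R$.

Define the Hamiltonian field $V_G$ by $\iota_{V_G}\omega=-dG$. The Liouville field of $\lambda-dG$ is then $Z+V_G$. On a cotangent bundle, $V_G=G_p\del_q-G_q\del_p$.

\begin{remark}\label{rem.potentials}
We need three facts about potentials. All of them hold with compact parameters.
\begin{enumerate}[(a)]
\item For a given $\phi$, the forms $\gamma$ can be patched by a partition of unity, and they exist wherever $d\phi(Z)>0$.
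\item If $R$ is as above, it suffices to find a potential $\phi$ on $\{R\leq C\}$ for one large $C$. To extend it, take $\eta(R)\phi+\zeta(R)$. Here $\eta$ cuts off just below $C$, and $\zeta$ vanishes on a sublevel set containing $\{ZR\leq0\}$, increases afterwards, and is steep on $\supp\eta'$.
\item Potentials add under products. For any metric on a compact $S$, the function $|\xi|^2$ is a potential on $(T^*S,\xi\,ds)$; see~\cite[Section 2.2]{AGEN}. So $\sP$ is closed under $-\times T^*S$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex.standard}
Call a compact manifold with corners a \emph{cell} if it is diffeomorphic to a convex body. An orientation-preserving self-embedding of a cell is isotopic to the identity, by shrinking and linearizing. Hence a codimension zero embedding $Q\to Q'$ of cells is invertible up to isotopy. It follows that
\[
M\times T^*Q\to M\times T^*Q'\qquad\text{and}\qquad M^-\times T^*Q\to M\times T^*Q'
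\]
are strict isotopy equivalences. They are $\sP$-trivial if $M\in\sP$.
\end{example}

\subsection{Families and deformations}

\begin{defn}\label{def.family}
Let $S$ be a compact manifold with corners. An \emph{$S$-family} of sectorial embeddings is a smooth proper map $f:X\times S\to Y$ such that each $f_s$ is a codimension zero embedding and $f_s^*\lambda_Y=\lambda_X+dh_s$, where $h$ is smooth and compactly supported on $X\times S$. An \emph{isotopy} is a $[0,1]$-family. If $S$ has collar coordinates near its boundary and $f$ does not depend on them there, we call $f$ \emph{collared}.

We let $\Emb(X,Y)$ be the simplicial set of $\Delta^\bullet$-families.
\end{defn}

This is the smooth singular complex of the embedding space of~\cite[Section 2.6]{LST}. The function $h$ is determined by $f$, since $X$ has no compact components. Composition of families makes $\Emb$ a simplicial enrichment, so $\Emb(X,-)$ takes sectorial equivalences to homotopy equivalences.

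\begin{defn}\label{def.deformation}
A \emph{deformation} is a smooth family $\lambda_u=\lambda_0-dG_u$, $u\in[0,1]$, of sector structures on $M$ with the same collar coordinates, such that for some proper $R\geq0$ we have $Z_uR>0$ outside one compact set. It is a deformation \emph{in $\sP$} if each $(M,\lambda_u)$ lies in $\sP$ and, when $\sP\neq\Liou$, the data $(\phi_u,\gamma_u)$ can be chosen smoothly in $u$.
\end{defn}

The next lemma is a version of Moser's argument; compare~\cite[Sections 4.5 and 12]{LST}.

\begin{lemma}\label{lem.moser}
Given a deformation, there is a sectorial equivalence $e:(M,\lambda_0)\to(M,\lambda_1)$ with the following property. If $j:M_0\to M$ is strict for all $\lambda_u$, then $e\circ j$ and $j$ are isotopic as maps to $(M,\lambda_1)$.
\end{lemma}

\begin{proof}
Choose $C$ with $Z_uR>0$ on $\{R\geq C-1\}$. Put $\Sigma=\{R=C\}$ and $D=M^-\cap\{R\leq C\}$. Near $\Sigma$, solve the ordinary differential equation $Z_uK_u-K_u=\del_uG_u$ with $K_u|_\Sigma=0$, and extend $K_u$ smoothly to $M$. By Cartan's formula,
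\[
\del_u\lambda_u+\mathcal L_{V_{K_u}}\lambda_u=d(Z_uK_u-K_u-\del_uG_u).
\]
The set $D$ is compact and misses $\del M$. So for $|u-u'|$ small, the flow $\Phi$ of $V_K$ from time $u$ to time $u'$ is defined on a fixed neighborhood of $D$. It satisfies $\Phi^*\lambda_{u'}=\lambda_u+dh$, with $h=0$ on a fixed neighborhood of $\Sigma\cap D$. There $\Phi$ intertwines the two Liouville flows, and we use these flows to extend $\Phi|_D$ to $M^-$.

For $|u-u'|$ small, the extension is a proper embedding. Indeed, $\Phi$ is $C^1$-close to the identity near $D$. It therefore takes $\Sigma\cap D$ to a graph over part of $\Sigma$ in the flow coordinates of $Z_{u'}$, and the forward orbits of this graph do not return to $\Phi(D)$.

Precompose with the shrinking isomorphism $M\cong M^-$, which is strict for every $\lambda_u$. We obtain sectorial embeddings $e_{u,u'}:(M,\lambda_u)\to(M,\lambda_{u'})$, smooth in $(u,u')$ near the diagonal, with $e_{u,u}$ isotopic to the identity. Letting $u'$ tend to $u$ shows that $e_{u',u}e_{u,u'}$ is isotopic to the identity. So each $e_{u,u'}$ is an equivalence. Letting $u$ tend to $u'$ shows that $e_{u,u'}j$ is isotopic to $j$. Now compose these maps along a fine subdivision of $[0,1]$.
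\end{proof}

\begin{remark}\label{rem.admissible}
By Lemma~\ref{lem.moser}, every $\sP$-trivial morphism lies in $\eq$. The functor $\sigma$ preserves $\sP$-trivial morphisms: add $p^2$ to $R$ and to $\phi_u$. That $\sigma$ preserves $\eq$ is part of the setup of~\cite{LST}. (Section 12 there identifies $\eq$ with the strict embeddings underlying bordered deformation equivalences, and these are closed under products.)
\end{remark}

\section{Mapping cylinders}\label{sec.cylinder}

\begin{notation}
Put $I=[-5,5]$, $I_-=[-5,-4]$, $I_+=[4,5]$ and $J=[-1,1]$. We write $(q,p)$ for the coordinates on $T^*I$ and $(s,\xi)$ for points of $T^*S$.
\end{notation}

This section proves the following.

\begin{prop}\label{prop.cylinder}
Fix a sector $X$. To each collared $S$-family $f$ of sectorial embeddings $X\to Y$ one can assign a sector $\Cyl(f)$, with underlying manifold $Y\times T^*(S\times I)$, and strict embeddings
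\[
X^-\times T^*(S\times J)\xrightarrow{\ i_f\ }\Cyl(f)\xleftarrow{\ j_f\ }Y\times T^*(S\times I_-)
\]
with the following properties.
\begin{enumerate}[(a)]
\item Let $e:Y\to Y'$ be strict, let $S\subset S'$ have codimension zero, and let $f'$ be a collared $S'$-family with $f'|_S=e\circ f$. Then the product of $e$ with the inclusion is a strict embedding $\Cyl(f)\to\Cyl(f')$, compatible with the maps $i$ and $j$.
\item If $X,Y\in\sP$, then $\Cyl(f)\in\sP$ and $j_f$ is $\sP$-trivial.
\item If $X\in\sP$ and $f$ is the constant family at $\id_X$, then $i_f$ is $\sP$-trivial too.
\end{enumerate}
The construction does not depend on $\sP$.
\end{prop}

\subsection{The construction}

\begin{choice}\label{choice.functions}
We fix smooth functions on $I$ as follows.
\begin{itemize}
\item $w$ has $w'\geq0$, with $w'=0$ exactly on $I_-\cup I_+$, and $w'=1$ on $[-3,3]$.
\item $v$ is supported in $[-2,2]$ and has $v'\leq1$, with equality exactly on $J$. (Multiply $q$ by a bump function which equals $1$ exactly on $J$ and decreases with $|q|$.)
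\item $\chi$ is supported in $(-4,4)$ and equals $1$ on $[-3,3]$.
\end{itemize}
We also fix functions $B=\prod B_0(t_j)$ and $\kappa=\prod\kappa_0(t_j)$ on $X$, where $B_0$ and $\kappa_0$ take values in $[0,1]$. We require that $B_0=0$ on $[0,1/4]$ and $B_0=1$ exactly on $[1/2,1]$, and that $\kappa_0=0$ on $[0,1/10]$ and $\kappa_0=1$ on $[1/5,1]$. Thus $\{B=1\}=X^-$, and $\kappa=1$ near $\supp B$. Put $\widehat B=\sum_j\tau_j\,\del B/\del t_j$.
\end{choice}

First we recall the movie of a family of maps from~\cite[Section 2.3]{LST}. The $1$-form $\alpha=\lambda_X+dh-f^*\lambda_Y$ on $X\times S$ vanishes on $TX$, so it takes values in $T^*S$. Define the proper embedding
\[
F:X\times T^*S\to Y\times T^*S,\qquad F(x,s,\xi)=(f_s(x),s,\xi+\alpha(x,s)).
\]
Then $F^*(\lambda_Y+\xi\,ds)=\lambda_X+\xi\,ds+dh$.

Let $N=Y\times T^*S\times T^*I$, with product form $\Lambda_0$ and Liouville field $Z_0$. Using $F$, regard $U=X\times T^*S\times T^*I$ as a closed subset of $N$. It has its own product form $\Lambda_1=\Lambda_0-dh$, with Liouville field $Z_1$. The functions $\kappa$, $\kappa h$, $B$ and $\widehat B$ on $U$ vanish near $\del X$, so they extend by zero to smooth functions on $N$.

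\begin{construction}\label{con.cylinder}
For parameters $(a,b,c)\in[0,1]^3$, put
\[
g=c\,w(q)-a\,v(q)B,\qquad H=c\,p\,w'-a\,(p\,v'B+v\widehat B).
\]
Write $\bq=(t,q)$ for the variables on which $g$ depends locally, $\bp=(\tau,p)$ for their momenta, and $\nabla$ for the Euclidean gradient in $\bq$. Then $H=\bp\cdot\nabla g$. Define
\begin{equation}\label{eq.form}
\Lambda_{a,b,c}=\Lambda_0-d\,(b\,\chi\kappa h+\epsilon H).
\end{equation}
The constant $\epsilon>0$ is chosen in Lemma~\ref{lem.sector}. We set $\Cyl(f)=(N,\Lambda_{1,1,1})$.
\end{construction}

The Liouville field of~\eqref{eq.form} is
\begin{equation}\label{eq.field}
Z=Z_0+V_{b\chi\kappa h}+\epsilon V_H,\qquad\text{and on $U$,}\qquad Z=Z_1+V_{(b\chi\kappa-1)h}+\epsilon V_H.
\end{equation}
Consider the three disjoint closed subsets
\[
N_\pm=Y\times T^*(S\times I_\pm),\qquad N_0=X^-\times T^*(S\times J)\subset U.
\]
On $N_\pm$ both $\chi$ and $H$ vanish, so $\Lambda_{a,b,c}=\Lambda_0$ there. On $N_0$ we have $\chi\kappa=w'=v'=B=1$ and $\widehat B=0$. So $H=0$ on $N_0$ whenever $a=c$, and $\Lambda_{a,1,a}=\Lambda_1$ there. We let $i_f$ and $j_f$ be the inclusions of $N_0$ and $N_-$. They are strict.

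\subsection{The cylinder is a sector}

For functoriality, it matters that $\epsilon$ is independent of $Y$, $S$ and $f$.

\begin{lemma}\label{lem.sector}
There is an $\epsilon>0$, depending only on $X$ and Choice~\ref{choice.functions}, such that every $\Lambda_{a,b,c}$ is a sector structure on $N$, and every smooth path of parameters gives a deformation.
\end{lemma}

\begin{proof}
We first check the collars. Outside a compact set, the maps $f_s$ intertwine the Liouville flows, and these flows preserve the collar coordinates $t_j$ of both $X$ and $Y$. Since $f_s(\supp\kappa)$ lies in the interior of $Y$, it follows that $\bigcup_sf_s(\supp\kappa)$ misses a collar of $\del Y$ of some positive width. On that collar, $G=b\chi\kappa h+\epsilon H$ equals $\epsilon cpw'$. Near $\del S$, the function $G$ is independent of $\xi$ and of the collar coordinates, because $f$ is collared. Near $\del I$ it vanishes. So all the forms $\Lambda_{a,b,c}$ split in the product collars, once these are made thin enough.

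Next we control the flow at infinity. Let $r_X$ and $r_Y$ be as in Section~\ref{sec.conventions}, and put
\[
R_0=r_Y^2+|\xi|^2+p^2\ \text{ on }N,\qquad R_1=r_X^2+|\xi|^2+p^2\ \text{ on }U.
\]
Each formula uses the product coordinates of its own domain. We have $Z_iR_i=2R_i+O(1)$.

The functions $B$ and $\widehat B$ are homogeneous of degrees $0$ and $1$ for the Liouville flow of $X$. Hence $|V_B(r_X^2)|\leq Cr_X$, $|V_{\widehat B}(r_X^2)|\leq Cr_X^2$ and $|\widehat B|\leq Cr_X$. Also $V_H(p^2)=-2p\,\del_qH$, and $V_H$ has no $T^*S$ component in the coordinates of $U$. Therefore
\[
|V_HR_1|\leq C_XR_1,
\]
where $C_X$ depends only on $X$ and Choice~\ref{choice.functions}. Away from $\supp B$ we have $H=cpw'$, so $|V_HR_0|\leq2\max|w''|\,R_0$ there. Choose $\epsilon$ with $\epsilon C_X\leq1/2$ and $\epsilon\max|w''|\leq1/4$.

The other Hamiltonians in~\eqref{eq.field} are compactly supported functions of $(x,s,q)$. Their fields contribute $O(\sqrt{R_i})$ to $ZR_i$, with constants that may depend on $f$. So
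\begin{equation}\label{eq.growth}
|ZR_i-2R_i|\leq\tfrac12R_i+O(\sqrt{R_i}),
\end{equation}
on $U$ if $i=1$, and away from $\supp B$ if $i=0$.

Now put $R=\kappa R_1+(1-\kappa)R_0$, a proper function on $N$. Then
\[
ZR=\kappa\,ZR_1+(1-\kappa)\,ZR_0+(Z\kappa)(R_1-R_0).
\]
We have $Z_1\kappa=0$, and $V_H\kappa=0$ because $d\kappa$ and $B$ have disjoint supports. So $Z\kappa$ is bounded and is supported where $(x,s)\in\supp h$. On that set $r_X$, $r_Y$ and $\alpha$ are bounded, so $R_1-R_0=O(\sqrt R)$. Thus $R$ satisfies~\eqref{eq.growth} on all of $N$, uniformly in the parameters. Hence $Z$ is complete, and $ZR>0$ outside one compact set.
\end{proof}

\subsection{The cylinder is Weinstein}

We use two paths of parameters, each parametrized smoothly:
\begin{enumerate}[(I)]
\item the broken line $(0,0,0)\to(0,0,1)\to(0,1,1)\to(1,1,1)$;
\item when $f$ is constant at $\id_X$, the segment $(0,1,0)\to(1,1,1)$. In this case $h=0$ and $Z_0=Z_1$.
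\end{enumerate}
Both paths run from $\Lambda_0$ to $\Lambda_{1,1,1}$.

\begin{lemma}\label{lem.weinstein}
If $X,Y\in\sP$, then both paths are deformations in $\sP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.sector} we may assume $\sP\neq\Liou$.

\emph{Step 1: $g$ increases along the flow.} We claim that along either path
\begin{equation}\label{eq.drift}
Zg=\epsilon|\nabla g|^2.
\end{equation}
Near a point outside $\supp(avB)$ we have $g=cw(q)$ and $Zq=\epsilon cw'$, which gives the claim. If $a>0$, then $b=1$. Since $\chi\kappa=1$ near $\supp(vB)$, we have $Z=Z_1+\epsilon V_H$ there. The claim now follows from $Z_1g=0$ and $V_Hg=|\nabla g|^2$.

\emph{Step 2: the critical set of $g$.} When $c=1$, we have $\del_qg=1-av'B$ on $[-3,3]$ and $\del_qg=w'$ elsewhere. So along path (I), the set $\{\nabla g=0\}$ is
\[
N\ \text{ at }(0,0,0),\qquad N_-\sqcup N_0\sqcup N_+\ \text{ at }(1,1,1),\qquad N_-\sqcup N_+\ \text{ in between}.
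\]
Along path (II) it is $N$ at the start, and $N_-\sqcup N_0\sqcup N_+$ afterwards. Each of these sets is the closure of its interior. So $\nabla g$ vanishes on it to infinite order.

Let $\mathcal C\subset N\times\text{(path)}$ be the union of these sets. Near $\mathcal C$, formula~\eqref{eq.field} reads
\[
Z=Z_*+\epsilon V_H .
\]
For path (I), $Z_*=Z_1$ near $N_0\times\{(1,1,1)\}$, and $Z_*=Z_0$ near the rest of $\mathcal C$. These two parts of $\mathcal C$ are closed and disjoint. For path (II), $Z_*=Z_0=Z_1$. Both $Z_0$ and $Z_1$ have potentials, by Remark~\ref{rem.potentials}(c). So we can choose a smooth function $\phi_*$ on $N\times\text{(path)}$ which is a potential for $Z_*$ near $\mathcal C$, say $d\phi_*=\gamma_*(Z_*,-)$.

\emph{Step 3: the potential.} We show that $\phi=\phi_*+Kg$ is a potential for $Z$ on $\{R\leq C\}$ when $K$ is large. By Remark~\ref{rem.potentials}(b), this suffices.

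Work near a point of $\mathcal C$. There $Z_*\bq=0$ and $Z_*\bp=\bp$, while
\[
V_H=\nabla g\cdot\del_{\bq}-(\nabla^2g\,\bp)\cdot\del_{\bp}.
\]
Define endomorphisms of the tangent bundle by $Py=d\bq(y)\cdot\del_{\bq}$ and $Ty=(\nabla^2g\,d\bp(y))\cdot\del_{\bp}$. Then
\[
(1-P)Z=(1-\epsilon T)Z_*,\qquad dg=\epsilon^{-1}\,d\bq(Z)\cdot d\bq .
\]
Since $T=0$ on $\mathcal C$, the operator $1-\epsilon T$ is invertible nearby. Hence $d\phi=\gamma(Z,-)$ for the smooth bilinear form
\[
\gamma(y,y')=\gamma_*\bigl((1-\epsilon T)^{-1}(1-P)y,\;y'\bigr)+K\epsilon^{-1}\,d\bq(y)\cdot d\bq(y').
\]
At our point of $\mathcal C$,
\[
\gamma(y,y)\geq\gamma_*(y,y)-C'\,|d\bq(y)|\,|y|+K\epsilon^{-1}|d\bq(y)|^2,
\]
with $C'$ independent of $K$. For large $K$ this is positive for all $y\neq0$. So $\gamma$ is positive on a neighborhood of the point, and it stays positive there if $K$ is increased.

Finitely many such neighborhoods cover $\mathcal C\cap\{R\leq C\}$. On the remaining compact part of $\{R\leq C\}\times\text{(path)}$, the function $|\nabla g|$ has a positive lower bound. By~\eqref{eq.drift}, $d\phi(Z)>0$ there for large $K$. Now apply Remark~\ref{rem.potentials}(a).

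\emph{Step 4: the Morse--Bott condition.} By~\eqref{eq.drift}, all zeros of $Z$ lie in $\{\nabla g=0\}$. On that set, $Z$ agrees with $Z_*$ to infinite order. The set is a disjoint union of pieces taken from $N$, $N_\pm$ and $N_0$. Each piece is the product of $Y$, or of $X^-\cong X$, with a cotangent bundle. So $Z$ is Morse--Bott if $X$ and $Y$ are.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cylinder}]
Composing $f$ with a strict embedding changes neither $h$ nor $\alpha$, and both are compatible with restriction to $S\subset S'$. Every other ingredient of~\eqref{eq.form}, including $\epsilon$, depends only on $X$. This proves (a).

The map $j_f$ is strict all along path (I), and it is a strict isotopy equivalence for $\Lambda_0$ by Example~\ref{ex.standard}. With Lemma~\ref{lem.weinstein}, this proves (b). The same argument for $i_f$ and path (II) proves (c).
\end{proof}

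\section{Simplices and collarings}

Cylinders require collared families, and the parameter spaces in one diagram must all have the same dimension. The following construction arranges both for the faces of a single simplex.

\begin{construction}\label{con.collars}
Fix $d\geq0$. Choose a smooth $\mu:[0,\infty)\to[0,\infty)$ with $\mu=0$ on $[0,1/2]$, $\mu'>0$ on $(1/2,\infty)$, and $\mu(1)=1$. Put
\[
S=\Bigl\{x\in[0,\infty)^{d+1}:\ \sum_i\mu(x_i)=1\Bigr\},\qquad \pi:S\to\Delta^d,\quad\pi(x)=(\mu(x_0),\ldots,\mu(x_d)).
\]
For a non-empty $A\subset[d]$, let $S_A=\{x\in S: x_i\leq1/4\text{ for all }i\notin A\}$.
\end{construction}

Each ray in the orthant meets $S$ once, transversally, so $S$ is diffeomorphic to $\Delta^d$. Likewise $S_A\cong\Delta^A\times[0,1/4]^{[d]\setminus A}$ is a $d$-dimensional cell. We have $S_A\subset S_{A'}$ for $A\subset A'$, and $\pi(S_A)\subset\Delta^A$. The facets of $S_A$ are given by equations $x_i=0$ or $x_i=1/4$. The corresponding $x_i$ provide collar coordinates, and $\pi$ is locally independent of them. So for \emph{every} $\Delta^A$-family $f$, the pullback $\pi^*f$ is a collared $S_A$-family.

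\begin{lemma}\label{lem.skeleton}
For a simplicial set $E$, let $\sT_d(E)$ be the poset of pairs $(A,f)$, where $\emptyset\neq A\subset[d]$ and $f:\Delta^A\to E$, ordered by extension. There is a natural equivalence $|\sT_d(E)|\simeq|\sk_dE|$. In particular, $\tau_{\leq d-1}|\sT_d(E)|\simeq\tau_{\leq d-1}|E|$.
\end{lemma}

\begin{proof}
The space $|\sT_d(E)|$ is the homotopy colimit of the sets $E_A$ over the opposite of the poset of non-empty subsets of $[d]$. The functor from this opposite poset to $\Delta_{\leq d}^{\mathrm{op}}$ is cofinal~\cite[Lemma 1.2.4.17]{HA}. The homotopy colimit of $E$ over $\Delta_{\leq d}^{\mathrm{op}}$ is $|\sk_dE|$.
\end{proof}

\section{Localization (the proofs of Theorems~\ref{thm.A} and~\ref{thm.B})}

Fix $X\in\sP_n$ and $m\geq0$. Put $d=m+1$ and $k=m+2$, and abbreviate $\tau_{\leq m}$ to $\tau$.

\subsection{Defining $\psi$}

Let $\sT\to\sP_n$ be the coCartesian fibration classified by $Y\mapsto\sT_d(\Emb(X,Y))$. An object of $\sT$ is a triple $(Y,A,f)$, where $f$ is a $\Delta^A$-family of embeddings $X\to Y$. A morphism to $(Y',A',f')$ is a strict embedding $e:Y\to Y'$, subject to $A\subset A'$ and $f'|_{\Delta^A}=e\circ f$.

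Let $Q=S\times I$, with $S$ as in Construction~\ref{con.collars}. This is a $k$-dimensional cell, and we fix an embedding $[0,1]^k\to Q$. By Proposition~\ref{prop.cylinder}, we have a zigzag of natural transformations of functors $\sT\to\sP_{n+k}$:
\begin{equation}\label{eq.zigzag}
\begin{aligned}
\sigma^kX\to X\times T^*Q\leftarrow X^-\times T^*(S_A\times J)&\xrightarrow{\ i\ }\Cyl(\pi^*f)\\
&\xleftarrow{\ j\ }Y\times T^*(S_A\times I_-)\to Y\times T^*Q\leftarrow\sigma^kY.
\end{aligned}
\end{equation}
Every arrow other than $i$ is $\sP$-trivial, by Example~\ref{ex.standard} and Proposition~\ref{prop.cylinder}(b). So after passing to $\cP_{n+k}$, the zigzag composes to a natural transformation from the constant functor $\sigma^kX$ to the functor $(Y,A,f)\mapsto\sigma^kY$.

Equivalently, we have a map from the terminal functor on $\sT$ to the pullback of $Y\mapsto\hom_{\cP_{n+k}}(\sigma^kX,\sigma^kY)$. Left Kan extension along a coCartesian fibration is computed fiberwise. By adjunction, we therefore get a map
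\[
|\sT_d(\Emb(X,Y))|\longrightarrow\hom_{\cP_{n+k}}(\sigma^kX,\sigma^kY),
\]
natural in $Y\in\sP_n$.

Let $\beta$ be its value on $(X,\{0\},\id_X)$. By Proposition~\ref{prop.cylinder}(c), $\beta$ is an automorphism of $\sigma^kX$. Follow the map by precomposition with $\beta^{-1}$, truncate, and apply Lemma~\ref{lem.skeleton}. This gives a natural transformation
\[
\psi:\tau\Emb(X,-)\longrightarrow\tau\hom_{\cP_{n+k}}(\sigma^kX,\sigma^k-),
\]
together with a path $\ell$ from $\psi(\id_X)=\beta\beta^{-1}$ to the identity of $\sigma^kX$.

\subsection{Proof of Theorem~\ref{thm.B}}

The source and target of $\psi$ invert $\fw$, so $\psi$ descends to a natural transformation of functors on $\cP_n$. By the Yoneda lemma, for any functor $G$ from $\cP_n$ to $m$-truncated spaces, evaluation at $\id_X$ is an equivalence
\begin{equation}\label{eq.yoneda}
\operatorname{Nat}\bigl(\tau\hom_{\cP_n}(X,-),\,G\bigr)\simeq G(X).
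\end{equation}
The transformation $\psi\theta$ corresponds to $\psi(\id_X)$, and $\sigma^k$ corresponds to the identity. So $\ell$ determines a homotopy $\psi\theta\simeq\sigma^k$. \qed

\subsection{Proof of Theorem~\ref{thm.A}}

Put $\cL_n=\Liou_n[\eq^{-1}]$, and let $\iota:\cP_n\to\cL_n$ be the natural functor. We claim that the following commutative square of functors of $Y\in\cP_n$ has a diagonal filler:
\begin{equation}\label{eq.square}
\vcenter{\xymatrix{
\tau\hom_{\cP_n}(X,Y)\ar[rr]^-{\sigma^k}\ar[d]_\iota&&\tau\hom_{\cP_{n+k}}(\sigma^kX,\sigma^kY)\ar[d]^\iota\\
\tau\hom_{\cL_n}(X,Y)\ar[rr]_-{\sigma^k}\ar@{-->}[urr]^{\delta}&&\tau\hom_{\cL_{n+k}}(\sigma^kX,\sigma^kY).
}}
\end{equation}
Carry out the construction of $\psi$ twice, with the same choices: once for $(\sP,\fw)$, and once for $(\Liou,\eq)$. Write $\theta'$ and $\psi'$ for the maps in the second case. They are natural in all Liouville sectors $Y$. The zigzag~\eqref{eq.zigzag} for $\sP$ is the restriction of the one for $\Liou$. So $\psi'$ restricts to $\iota\psi$ on $\cP_n$, and we may use $\iota\ell$ as the path from $\psi'(\id_X)$ to the identity.

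Set $\delta=\psi\theta'$. Then $\iota\delta=\psi'\theta'$. Theorem~\ref{thm.B} for $(\Liou,\eq)$ gives a homotopy $\iota\delta\simeq\sigma^k$ whose value at $\id_X$ is $\iota\ell$. This fills the lower triangle.

It remains to fill the upper triangle, in such a way that the two triangles paste to the given square. These data concern only transformations out of the upper left corner. By~\eqref{eq.yoneda}, they amount to a path from $\delta(\id_X)$ to the identity whose image under $\iota$ is homotopic to $\iota\ell$ relative to its endpoints. The path $\ell$ does this. The claim follows.

Localization commutes with colimits, and mapping spaces in a sequential colimit of $\infty$-categories are the colimits of the mapping spaces. So the map we must study is
\[
\operatorname*{colim}_l\,\hom_{\cP_{n+l}}(\sigma^lX,\sigma^lY)\longrightarrow\operatorname*{colim}_l\,\hom_{\cL_{n+l}}(\sigma^lX,\sigma^lY).
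\]
Truncation commutes with these colimits. Apply the claim to $\sigma^lX$ and $\sigma^lY$ for $l=0,k,2k,\ldots$. The fillers interleave the two truncated sequences into one sequence in which both are cofinal. So the map is an equivalence after applying $\tau_{\leq m}$. Since $m$ is arbitrary, it is an equivalence. \qed

\section{The unstabilized localization (the proof of Theorem~\ref{thm.C})}

\subsection{Walls}

The boundary of a strict subsector cannot cross the unstable set of a nondegenerate zero of the Liouville field. We turn this observation into an invariant.

Fix a finite set $\mathcal E\subset\CC\setminus\{0\}$. Call a zero $z$ of the Liouville field of a sector $M$ \emph{marked} if all eigenvalues of the linearization at $z$ lie in $\mathcal E$. Marked zeros are isolated, and they form a closed subset of the compact set of all zeros. So there are finitely many. None lies on $\del M$, because there the linearization kills $\del_t$. Let $W^u(z)$ be the set of points whose backward orbit converges to $z$.

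\begin{defn}
A \emph{wall} in $M$ is a connected smooth hypersurface without boundary which is closed in $M$ and is a union of sets $W^u(z)$ with $z$ marked.
\end{defn}

A sector has finitely many walls, and they lie in its interior.

\begin{lemma}\label{lem.walls}
Let $M\subset M'$ be a strict embedding. Each wall of $M'$ is contained in $M$ or disjoint from it. The walls of $M$ are exactly the walls of $M'$ contained in $M$.
\end{lemma}

\begin{proof}
The set $M$ is closed in $M'$, the set $\interior M=M\setminus\del M$ is open, and both are invariant under the Liouville flow. Suppose that $z$ is marked and $W^u(z)$ meets $M$. Then $z\in M$. Hence $z\in\interior M$, and so $W^u(z)\subset\interior M$. It follows that a wall of $M'$ meets $M$ in a relatively open and closed subset. Both claims follow.
\end{proof}

\begin{construction}
For a wall $H$, consider germs of defining functions of $H$ modulo multiplication by positive functions. They form a principal $\ZZ/2$-bundle on $M$, which is canonically trivial over $M\setminus H$. Let $\widetilde M\to M$ be the sum of these bundles over all walls.

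By Lemma~\ref{lem.walls}, a strict embedding gives a canonical identification $\widetilde M=\widetilde{M'}|_M$, compatible with composition. So $\Pi(M)=\pi_0\widetilde M$ is a functor from $\Liou_n$ to sets. It inverts $\eq$, because sectorial equivalences are homotopy equivalences.
\end{construction}

\subsection{Proof of (1) and (2)}

Let $D\subset\RR^n$ be the disk of radius $4$, and let $\rho=|q|$. Choose a smooth function $\nu(\rho)\geq0$ which is positive exactly on $(1,3)$, and whose only critical point in that interval is a nondegenerate maximum at $\rho=2$. Let $\mathbf v$ be the gradient of $g=\nu(\rho)(2+q_1/\rho)$. For small $\epsilon>0$, put
\begin{equation}\label{eq.example}
\lambda_u=p\,dq-u\epsilon\,d\langle p,\mathbf v\rangle,\qquad
Z_u=u\epsilon\,\mathbf v\cdot\del_q+\bigl(p-u\epsilon\,(D\mathbf v)^{\mathsf T}p\bigr)\cdot\del_p .
\end{equation}
This is a deformation of $T^*D$, with $R=|p|^2$. The function $|p|^2+ug$ is a potential for $Z_u$, with $\gamma_u$ block diagonal with blocks $\epsilon^{-1}$ and $2(1-u\epsilon\nabla^2g)^{-1}$. For $u>0$, the zeros of $Z_u$ lie in the zero section. They are the regions $\{\rho\leq1\}$ and $\{\rho\geq3\}$, together with two hyperbolic points $z_\pm=(\pm2,0,\ldots,0)$. So this is a deformation in $\MB$. Put $M=(T^*D,\lambda_1)$.

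Embed $[0,1]^n$ into $\{\rho<1\}$ and into $\{\rho>3\}$ by scalings and translations. Let $i_0,i_1:X\to M$ be the cotangent lifts. They are strict for every $\lambda_u$, so they are $\MB$-trivial. They are isotopic for $\lambda_0$, hence also for $\lambda_1$ by Lemma~\ref{lem.moser}. Thus $i_1^{-1}i_0$ is an automorphism of $X$ in $\cP_n$, and $\theta$ takes it to the component of the identity.

Let $\mathcal E$ be the set of eigenvalues of $Z_1$ at $z_\pm$. Then $z_\pm$ are the only marked zeros of $M$. In backward time, $p$ tends to $0$, and $\rho$ does not approach $2$ unless it equals $2$. On the sphere $\{\rho=2\}$, every backward orbit other than $z_+$ converges to $z_-$. So
\[
W^u(z_-)\cup W^u(z_+)=\{\rho=2\}\subset T^*D.
\]
For $n\geq2$ this hypersurface is the only wall: $W^u(z_+)$ is a cotangent fiber, and $W^u(z_-)$ is not closed. For $n=1$ it consists of two walls.

In both cases the function $\rho^2-4$ trivializes $\widetilde M$. This function is negative on the image of $i_0$ and positive on the image of $i_1$. The sector $X$ has no walls, so $\Pi(X)=\{\pm\}$. We conclude that $\Pi(i_1^{-1}i_0)$ exchanges the two elements. This proves (1).

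For (2), let $n\geq3$. Choose a vector field $\zeta$ on $S^{n-1}$ whose only zeros are the two poles, both nondegenerate, and along which the height strictly increases elsewhere. We may take it to be
\[
\dot z=iz-|z|^2z,\quad\dot y=-y,\qquad(z,y)\in\CC\times\RR^{n-3},
\]
near the north pole, by patching this model with the gradient of the height. Use $\mathbf v=\nu'(\rho)\del_\rho+\nu(\rho)\zeta$ in~\eqref{eq.example}. This is still a deformation, so $i_0$ and $i_1$ lie in $\eq$. Let $\mathcal E$ consist of the eigenvalues at the two nondegenerate zeros. The description of the walls is unchanged.

Define $\Pi'$ as we defined $\Pi$, but using only those walls that contain a marked zero with a purely imaginary eigenvalue. Lemma~\ref{lem.walls} applies to these walls too. As before, $\Pi'(i_1^{-1}i_0)$ exchanges the two elements of $\Pi'(X)$.

A Weinstein sector has no such zero. Indeed, let $L$ be the linearization at a zero, and let $\mathcal H$ be the Hessian of a potential there. Then $\mathcal H(y,Ly)=\gamma(Ly,Ly)$. So $\mathcal H(y,y)$ strictly increases along each non-constant orbit of $e^{tL}$, and no such orbit is periodic. Hence the restriction of $\Pi'$ to $\sP_n$ is the functor $\pi_0(-)\times\{\pm\}$. Every endomorphism of $X$ in $\cP_n$ therefore acts trivially on $\Pi'(X)$. This proves (2). \qed

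\subsection{Proof of (3)}

Put $N=n+k$, and let $\Gamma$ be the Haefliger groupoid of germs of diffeomorphisms of $\RR^{2N}$. We use Bott's vanishing theorem~\cite{Bott}: polynomials in the real Pontryagin classes of the normal bundle on $B\Gamma$ vanish in degrees greater than $4N$.

Cover a $2N$-manifold $O$ without boundary by all embeddings $\RR^{2N}\to O$. The \v Cech groupoid of this cover has classifying space weakly equivalent to $O$, and it maps to $\Gamma$ by taking germs of transition functions. The resulting map $O\to B\Gamma$ is natural for open embeddings, and it pulls the normal bundle back to $TO$. So
\[
\mathbb V(M)=(\interior M\to B\Gamma)
\]
is a functor from $\Liou_N$ to spaces over $B\Gamma$. It inverts $\eq$.

Suppose that $\mathbb V\sigma^k$ extends over the spaces $\Emb(-,-)$. The group $U(1)$ acts smoothly and strictly on $\CC^n\in\MB$, with its radial form, by rotating the first coordinate. Apply the extension to this action and take homotopy orbits. Since $\sigma^k\CC^n$ is contractible, we obtain a map $BU(1)\to B\Gamma$.

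The restriction of this map to $B(\ZZ/3)$ is computed by $\mathbb V\sigma^k$ itself. So there the normal bundle pulls back to the standard complex line bundle $L$ plus a trivial bundle. Its first Pontryagin class is $c_1(L)^2\neq0$ in $H^4(B(\ZZ/3);\ZZ)$. Hence $p_1$ pulls back to a non-zero element of $H^4(BU(1);\ZZ)=\ZZ$. Then $p_1^{N+1}$ is non-zero in $H^{4N+4}(BU(1);\RR)$, which contradicts Bott's theorem. \qed

\end{document}
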